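# Dissipative d-Wave Pairing at Fixed Atom Number in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a time-independent, translation-invariant, finite-range Liouvillian that conserves the number of atoms and drives lattice fermions into the d-wave BCS state from every initial state. On an $L\times L$ lattice at fixed filling we prove a preparation time $O(L^4\log^2L)$. The construction extends the pairing scheme of Diehl, Yi, Daley and Zoller by a few auxiliary levels per site. It rests on a proof that their parent Hamiltonian has a gap of exact order $L^{-2}$. We also prove that the BCS state is the global attractor of their original Liouvillian.

---

Engineered dissipation can make an entangled many-body state the attractor of a master equation [1]. Diehl, Yi, Daley and Zoller [2,3] found quasi-local, number-conserving Lindblad operators that annihilate a d-wave BCS state. They supported convergence to it by a symmetry argument and small simulations, and obtained a size-independent relaxation rate in mean-field theory.

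Both the convergence and its speed have remained unsettled. Uniqueness at fixed atom number is noted as unproved in Ref. [4], and is still checked numerically in recent proposals [5]. Number conservation brings diffusive modes that mean-field theory misses [6,7], and it can destabilize the dark state of related models [8]. For general gapless targets there is a scaling theory [9]. Exact preparation times are known for Dicke states, where permutation symmetry closes the equations of motion [10], but the d-wave state lacks this symmetry. Here we obtain what is, to our knowledge, the first proven polynomial time for its preparation by local, number-conserving dissipation.

We work on a torus with $M=L^2$ sites. Let

$$d^\dagger=\sum_q\varphi_q\eta_q^\dagger,\qquad \eta^\dagger_q=c^\dagger_{q\uparrow}c^\dagger_{-q\downarrow},\qquad \varphi_q=\cos q_x-\cos q_y,$$

and let $|\psi_m\rangle\propto(d^\dagger)^m|\mathrm{vac}\rangle$ be normalized. The target for $N=2n$ atoms is $|\mathrm{BCS}_N\rangle=|\psi_n\rangle$. We write $P$ for the projector onto the span of all $|\psi_m\rangle$, and $Q=1-P$. The dynamics is

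$$\partial_t\rho=\mathcal L\rho=-\mathrm i[W,\rho]+\sum_\ell\Big(j_\ell\rho j_\ell^\dagger-\tfrac12\{j_\ell^\dagger j_\ell,\rho\}\Big).$$

Reference [2] takes $W=0$ and the Lindblad operators

$$J_i^\alpha=\big(c^\dagger_{i+e_x}+c^\dagger_{i-e_x}-c^\dagger_{i+e_y}-c^\dagger_{i-e_y}\big)\sigma^\alpha c_i,\qquad\alpha=\pm,z.\tag{1}$$

The associated parent Hamiltonian is $H=\sum_{i,\alpha}J_i^{\alpha\dagger}J_i^\alpha$.

**Theorem 1.** *Let $L\ge10$ and $|\psi_n\rangle\neq0$. Under the operators (1), every $2n$-atom state converges to $|\psi_n\rangle$.*

For quantitative statements we fix $0<\nu_0<\nu_1<1$, assume $\nu_0M\le n\le\nu_1M$, and take $L$ large. The notation $X\lesssim Y$ means $X\le CY$, where $C$ depends only on $\nu_0,\nu_1$.

**Theorem 2.** *On all sectors with at most $N$ atoms, $H\ge\Delta Q$ with $\Delta\gtrsim L^{-2}$. In the $N$-atom sector the gap of $H$ is also $\lesssim L^{-2}$.*

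The size-independent gap suggested in Ref. [2] is therefore absent, as was found for a one-dimensional analogue in Ref. [6]. The new part is the lower bound, which we turn into a preparation time.

To do so, we give each site an auxiliary fermion mode $f_i$ and a three-level "port". Its states are $|0\rangle$ (empty), $|2\rangle$ (loaded with a bound pair) and $|e\rangle$ (no atoms, one excitation). The Lindblad operators are

$$\begin{aligned}
&\text{evaporation:}&&f_j^\dagger c_aJ_i^\alpha,\\
&\text{hopping:}&&f_j^\dagger f_i,\\
&\text{binding:}&&|2\rangle\langle0|_i\,f_if_j,\quad|2\rangle\langle e|_i\,f_if_j,\\
&\text{port decay:}&&\sqrt g\,|0\rangle\langle e|_i .
\end{aligned}\tag{2}$$

Here $j$ runs over the four neighbors of $i$, and $a$ over the eight $c$ modes on those neighbors. Pairs return to the lattice through the weak coupling

$$W=g\sum_i\big(D_i^\dagger\,|e\rangle\langle2|_i+\mathrm{h.c.}\big).\tag{3}$$

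The operator $D_i^\dagger$ is half the sum of the terms of $d^\dagger$, written in real space, on the four bonds at $i$. Thus $\sum_iD_i^\dagger=d^\dagger$. Let $N_c$ and $N_f$ count the $c$ and $f$ atoms, and let $N_2$ and $N_e$ count ports in $|2\rangle$ and $|e\rangle$. Every term conserves the atom number $N=N_c+N_f+2N_2$. Let $|\Omega\rangle$ be $|\psi_n\rangle$ with all auxiliary levels empty.

**Theorem 3.** *Set $g=\epsilon/(L^4\log L)$, with $\epsilon>0$ a sufficiently small constant. Under (2) and (3), every $N$-atom initial state satisfies*

$$1-\langle\Omega|\rho(t)|\Omega\rangle\le2^{-\lfloor t/t_*\rfloor},\qquad t_*\lesssim\epsilon^{-1}L^4\log^2L .$$

The mechanism is as follows. Each detected pairing defect costs the lattice one atom, so the lattice soon reaches some $|\psi_m\rangle$. The evaporated atoms bind into pairs and are fed back. During this refilling, the possibility of evaporation confines the lattice to the range of $P$ by the Zeno effect. Refilling through lossy ancillas is borrowed from the stabilization of photonic matter [11], and Zeno-projected dynamics is standard [12].

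***Lindblad operators and the steady state*** – Label modes by $a=(i,\sigma)$ and write $d^\dagger=\frac12\sum_{ab}\Phi_{ab}c_a^\dagger c_b^\dagger$ with $\Phi$ antisymmetric. Then $\Phi_{ab}=\pm\frac12$ for opposite spins on neighboring sites, and it vanishes otherwise. As in Ref. [13], define

$$A_a^\dagger=[c_a,d^\dagger]=\sum_b\Phi_{ab}c_b^\dagger,\qquad J_{ab}=A_a^\dagger c_b+A_b^\dagger c_a .$$

These operators commute with $d^\dagger$, so $J_{ab}P=0$. Up to constant factors, the operators (1) are the $J_{ab}$ with $a$ and $b$ on the same site. The anticommutation relations give

$$[J_{ab},J_{ss}]=2\Phi_{sb}J_{as}+2\Phi_{sa}J_{bs}.\tag{4}$$

Given modes $a,s$ on different sites, choose $b$ with $\Phi_{sb}\ne0$, one step closer to $a$ than $s$ is. Then either $b=a$ or $\Phi_{sa}=0$, so (4) yields $J_{as}$. By induction, the operators (1) generate all $J_{ab}$. Since $\|[J,J']\phi\|\le\|J\|\|J'\phi\|+\|J'\|\|J\phi\|$, the same induction gives, for each fixed displacement $r$,

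$$\sum_i\ \sum_{a\in i,\ b\in i+r}\|J_{ab}\phi\|^2\le C_r\langle\phi|H|\phi\rangle,\tag{5}$$

with $C_r$ independent of $L$.

*Proof of Theorem 1.* We use the criterion of Ref. [14]: a dark state is the only stationary state if no nonzero subspace orthogonal to it is invariant under all Lindblad operators. Time averages then converge to the dark state. The fidelity is nondecreasing, because its derivative is $\sum_\ell\langle\psi_n|j_\ell\rho j_\ell^\dagger|\psi_n\rangle\geq 0$, so $\rho(t)$ converges too.

Let $\mathcal S\ne0$ be an invariant subspace. It is invariant under all $J_{ab}$, also in the momentum basis. Call the two modes $(q\uparrow,-q\downarrow)$ a level, and put $\lambda_q=\varphi_q^2$. A level is nodal if $\lambda_q=0$ and active otherwise. There are $R\ge L^2-2L$ active levels, and $|\psi_n\rangle\ne0$ means $n\le R$.

The $J_{ab}$ include every transfer of an atom from a nodal mode to an active one. Applying such transfers repeatedly, we reach a nonzero vector of $\mathcal S$ that they all annihilate. Summing the squared norms of the transfers gives $\langle N_0(2R-2n+N_0)\rangle=0$, where $N_0$ counts nodal atoms. Hence this vector has no nodal atoms.

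On the active modes the $J_{ab}$ span the Lie algebra $\mathfrak{sp}(2R)$ that fixes $d^\dagger$. Under this algebra, the $2n$-atom space is the direct sum of the pairwise inequivalent irreducible subspaces $(d^\dagger)^{n-t}\mathcal P_t$, $0\le t\le\min(n,R-n)$ [15]. Here $\mathcal P_t$ consists of the $2t$-atom states annihilated by $\sum_q\varphi_q^{-1}\eta_q$. So $\mathcal S$ contains one of these subspaces, and with it the vector

$$(d^\dagger)^{n-t}\prod_{k=1}^t\big(\varphi_{q_k}\eta^\dagger_{q_k}-\varphi_{q_k'}\eta^\dagger_{q'_k}\big)|\mathrm{vac}\rangle$$

for any $2t$ distinct active levels. Its overlap with $|\psi_n\rangle$ is a positive multiple of $\prod_k(\lambda_{q_k}-\lambda_{q_k'})$.

Each value of $\lambda_q$ occurs at most $4L\le\lfloor R/2\rfloor$ times. Order the active levels by $\lambda_q$ and pair the $k$th with the $(k+\lfloor R/2\rfloor)$th. The product is then nonzero, so $\mathcal S$ is not orthogonal to $|\psi_n\rangle$. ∎

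Two further estimates will be needed. Let $\Lambda$ be the sum of the $\lfloor(1-\nu_1)M\rfloor-2$ smallest $\lambda_q$. Since $\varphi_q$ vanishes only on a null set of the Brillouin zone, $\Lambda\gtrsim M$. Let $Z_m=\sum_{|S|=m}\prod_{q\in S}\lambda_q$. Adding one level to $S$ and using $\sum_q\lambda_q=M$ gives

$$\Lambda Z_m\le(m+1)Z_{m+1}\le MZ_m\qquad(m\le n).\tag{6}$$

This remains true if up to two levels are deleted. The second estimate is proved in the last section: on sectors with at most $N$ atoms,

$$V\equiv\tfrac12\sum_{a,b}J_{ab}^\dagger J_{ab}\ \ge\ 2\Lambda\,Q.\tag{7}$$

***Preparation time*** – We now prove Theorem 3 in three steps, using Theorem 2 and (7).

*Step 1: reaching a paired state.* Let $\Gamma_E$ and $\Gamma_B$ be the sums of $j_\ell^\dagger j_\ell$ over the evaporation and binding operators. Let $\Pi$ project onto $N_f\le1$. Any vector in the range of $J_i^\alpha$ has an atom on a neighbor of $i$, and a single $f$ atom cannot block all four modes $f_j$. Hence

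$$\Gamma_E\ge H\Pi\ge\Delta\,Q\Pi .\tag{8}$$

Hopping and binding alone form a classical Markov process. Let $\Theta$ be its mean time to the first binding event, as a function of the positions of the $f$ atoms and loaded ports. Set $\Theta=0$ if $N_f\le1$. We claim that $t_b\equiv\max\Theta\lesssim M\log L$.

To see this, realize hopping by exchanging the contents of each bond at unit rate, and tag two atoms at $(i,j)$. Count only their binding at $j=i+e_x$, with rate $\chi(i,j)=1$ if port $i$ is not loaded. At least $(1-\nu_1)M$ ports qualify. The tagged pair is reversible for the uniform measure and has spectral gap $\gtrsim1/M$ [16]. Denote its Dirichlet form by $\mathcal E$.

For a function $u(i,j)$, let $\bar u(i)$ be its mean over $j$. The torus with one site removed has effective resistances $\lesssim\log L$ [17]. This fact and the gap give

$$\frac1M\sum_i|u(i,i+e_x)-\bar u(i)|^2\lesssim M\log L\;\mathcal E(u),\qquad \operatorname{Var}\bar u\le\operatorname{Var}u\lesssim M\,\mathcal E(u).$$

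Comparing $\mathbb E[u]$ with $u(i,i+e_x)$ at the unloaded ports, we obtain

$$\mathbb E[u^2]\lesssim M\log L\,\big(\mathcal E(u)+\mathbb E[\chi u^2]\big).$$

The process killed at rate $\chi$ thus decays in $L^2$ norm at a rate $\gtrsim1/(M\log L)$. By the gap bound, its density is at most 2 after a time $\lesssim M\log L$, from any starting point. This proves the claim.

Return to the full dynamics. Port decay does not change $\Theta$, a single jump changes it by at most $t_b$, and $\|W\|\lesssim gM$. Therefore

$$\begin{aligned}
\mathcal L^\dagger N_c&\le-\Gamma_E+CgM,\qquad\quad \mathcal L^\dagger N_f=\Gamma_E-2\Gamma_B,\\
\mathcal L^\dagger\Theta&\le-(1-\Pi)+t_b(\Gamma_E+\Gamma_B+CgM).
\end{aligned}$$

Integrate over $0\le t\le1/g$. The first two relations give $\int\langle\Gamma_E+\Gamma_B\rangle dt\lesssim M$. The third, together with (8), then gives

$$g\int_0^{1/g}\langle1-P\Pi\rangle\,dt\lesssim gM(t_b+\Delta^{-1})\lesssim\epsilon .$$

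At some time $t_1\le1/g$, the state is thus within $O(\sqrt\epsilon)$ in trace norm of a state supported on $P\Pi$. Since $N$ is even, that state has $N_f=0$.

*Step 2: Zeno confinement.* Start from such a state, and delete the terms $j_\ell\rho j_\ell^\dagger$ for evaporation from the master equation. The resulting $\tilde\rho(t)$ obeys $0\le\tilde\rho(t)\le\rho(t)$ and stays in the sector $N_f=0$.

Put $\xi=\|QWP\|$. Each $J_{ab}$ is supported near $a$ and $b$, so $\|[J_{ab},W]\|\lesssim g$. Using (7) and $J_{ab}P=0$,

$$\xi^2\le\frac1{4\Lambda}\sum_{a,b}\|[J_{ab},W]\|^2\lesssim g^2M .$$

By (8), $y=\operatorname{tr}Q\tilde\rho$ satisfies $\dot y\le-\Delta y+2\xi\sqrt y$. Since $y(0)=0$, we get $\sqrt y\le2\xi/\Delta$.

Let $\mathcal L_P$ be the generator consisting of the Hamiltonian $PWP$ and port decay. The derivative of $P\tilde\rho P$ differs from $\mathcal L_P(P\tilde\rho P)$ by at most $2\xi\sqrt y$ in trace norm. Hence

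$$\big\|P\tilde\rho(t)P-e^{t\mathcal L_P}\tilde\rho(0)\big\|_1\le4\xi^2t/\Delta\lesssim g^2L^4t.\tag{9}$$

*Step 3: refilling.* We show that $\mathcal L_P$ reaches $|\Omega\rangle$ in a time $\lesssim g^{-1}\log L$. Translation invariance gives $PD_i^\dagger P=Pd^\dagger P/M\equiv B^\dagger$. Thus

$$PWP=g(X+X^\dagger),\qquad X=B^\dagger\Sigma,\qquad \Sigma=\sum_i|e\rangle\langle2|_i .$$

We have $B^\dagger|\psi_m\rangle=\sqrt{\beta_m}|\psi_{m+1}\rangle$ with $\beta_m=(m+1)^2Z_{m+1}/(M^2Z_m)$. Set $\beta_{-1}=0$. Then

$$\frac{m+1}M\lesssim\beta_m\le\frac{m+1}M,\qquad\beta_m-\beta_{m-1}\ge-\frac1M.\tag{10}$$

The first bounds follow from (6). The last follows from $M^2\beta_m=\|d^\dagger\psi_m\|^2$, $M^2\beta_{m-1}\le\|d\psi_m\|^2$ and $[d,d^\dagger]\ge-M$. Angular momentum algebra gives

$$\Sigma^\dagger\Sigma-\Sigma\Sigma^\dagger=N_2-N_e,\qquad\Sigma\Sigma^\dagger\le N_e(N_2+1),\qquad\Sigma^\dagger\Sigma\le N_2(N_e+1).\tag{11}$$

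From now on $m=n-N_2$ is an operator. The number of nonempty ports, $K=N_2+N_e$, commutes with $X$ and drops by one in each decay. It can therefore be treated as a nonincreasing classical variable. The only state with $K=0$ is $|\Omega\rangle$.

Following the method of hypocoercivity [18], we introduce a weighted current

$$I=\mathrm i(w_mX^\dagger-Xw_m).$$

We take either $w_m=1$, or $w_m=1/(m+1)$ restricted to $K\le n$, where $N_e\le m$. Direct computation gives

$$g^{-1}\mathcal L_P^\dagger I=-\tfrac12I+2\big(X^\dagger Xw_m-XX^\dagger w_{m-1}\big)+\big[X^2(w_m-w_{m+1})+\mathrm{h.c.}\big].$$

Put $u=w_m\beta_mN_2$ and $v=w_mN_e$. By (10), $\beta_mw_m-\beta_{m-1}w_{m-1}\ge-2w_m/M$. With (11), the middle term is therefore at least $2u-6v$.

The other two terms connect different joint eigenspaces of $(m,N_e)$. By (10) and (11), the squared norm of a block of $Xw_m$ is at most $2uv'$, and that of a block of $X^2(w_m-w_{m+1})$ is at most $3uv'$. Here $u$ is evaluated on the initial eigenspace, and $v'$ is the value of $v$ on the final one. The Cauchy–Schwarz inequality then gives $\pm I\le u+2v$, and bounds the last term below by $-u/2-6v$. Altogether,

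$$\mathcal L_P^\dagger I\ge g(u-13v).\tag{12}$$

We follow $K$ through three ranges.

1. Since $N_e\ge K-n$, we have $\mathcal L_P^\dagger(K-n)_+\le-g(K-n)_+$. After a time $\lesssim g^{-1}\log L$, we have $K\le n$ with probability at least $0.99$.

2. On $K\le n$, take $w_m=1/(m+1)$ and $U=\sum_{s=1}^{n-K}1/s$. Then $\mathcal L_P^\dagger U=gN_e/(n-K+1)\ge gv$. By (12) and (10),
$$\mathcal L_P^\dagger(I+14U)\ge g(u+v)\gtrsim gK/M.$$
As $\|I\|\le3$ and $\|U\|\lesssim\log L$, we find $\int_0^\infty\langle K\rangle dt\lesssim g^{-1}M\log L$. After a time $\lesssim g^{-1}\log L$, we have $K\le n/2$ with probability at least $0.99$.

3. On $K\le n/2$ we have $\beta_m\gtrsim1$. Take $w_m=1$. Then $12K\le14K-I\le16K$ and
$$\mathcal L_P^\dagger(14K-I)\le-g(u+v)\le-gK/C.$$
After a time $\lesssim g^{-1}\log L$, we have $K=0$ with probability at least $0.99$.

The three ranges take a total time $t_2\lesssim g^{-1}\log L$, during which the error (9) is $\lesssim\epsilon$. The true fidelity at time $t_1+t_2$ is thus at least $0.97-O(\sqrt\epsilon)\ge\frac12$. It cannot decrease afterwards, since $W$ and all the operators (2) annihilate $|\Omega\rangle$.

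Set $t_*=g^{-1}+t_2$. The positive operator $e^{t_*\mathcal L^\dagger}(1-|\Omega\rangle\langle\Omega|)$ has norm at most $\frac12$ and annihilates $|\Omega\rangle$. It is therefore bounded by $\frac12(1-|\Omega\rangle\langle\Omega|)$. Iterating proves Theorem 3. ∎

***Physical resources*** – The mode $f_i$ could be a metastable atomic level, like the one already used in the implementation proposed in Ref. [2]. A port needs a bound-pair state and a lossy excitation. No clock, measurement record or external phase reference is required.

The guarantee has three costs: the auxiliary levels, the two-body form of the evaporation operators, and a coupling $g$ that decreases with $L$. We have not worked out a microscopic realization. We also do not prove a polynomial time for the operators (1) alone. The next section gives a lower bound of order $L^2$ on the preparation time, and the optimal exponent between 2 and 4 remains open.

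***Gap of the parent Hamiltonian*** – It remains to prove (7) and Theorem 2. As for classical lattice gases [19], we first treat the all-to-all operator $V$ and then compare it with $H$.

*Proof of (7).* The operator $V$ does not depend on the choice of orthonormal modes. In the momentum basis, with $\lambda_a=\lambda_q$ for both modes of level $q$, normal ordering gives

$$V=N_c\sum_a\lambda_a(1-n_a)+2\sum_a\lambda_an_a-4d^\dagger d .$$

The set of singly occupied levels is conserved; let $s$ be its size. Write $\lambda(\cdot)$ for the sum of $\lambda_q$ over a set of levels. Then

$$V=4\sum_{q\ne q'}\big(\lambda_{q'}\eta_q^\dagger\eta_q\,\eta_{q'}\eta_{q'}^\dagger-\varphi_q\varphi_{q'}\eta_{q'}^\dagger\eta_q\big)+2s\,\lambda(\text{empty})+(N_c+2)\,\lambda(\text{single}).$$

The terms belonging to each unordered pair $\{q,q'\}$ add up to a positive operator. If $s\ge1$, the last two terms are at least $2\Lambda$. If $s=0$ and a nodal level holds a pair, that pair cannot move and contributes $4\lambda(\text{empty})\ge4\Lambda$.

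In the remaining case, write the amplitude for a set $S$ of paired levels as $h(S)\prod_{q\in S}\varphi_q$. On $h$, the operator $-V/4$ generates an exclusion process in which each pair jumps to each empty active level $q'$ at rate $\lambda_{q'}$. Constant $h$ corresponds to $|\psi_m\rangle$.

We use path coupling [20] for two sets that differ in one element. Common pairs jump together to common vacancies, and so do the two unmatched pairs. All other jumps occur separately. The sets then never differ in more than one element, and they coalesce at rate $\lambda((S\cap S')^c)\ge\Lambda$. Lipschitz constants therefore contract by $e^{-\Lambda t}$, so every nonconstant eigenfunction of $V/4$ has eigenvalue at least $\Lambda$. ∎

*Lower bound in Theorem 2.* Fix $\phi$ and put $E=\langle\phi|H|\phi\rangle$. By (7), it suffices to show

$$\langle\phi|V|\phi\rangle\lesssim ML^2E.\tag{13}$$

Iterating (4) would lose a constant factor at each doubling of the distance, and so give the wrong exponent. We instead construct a triangle inequality whose constant tends to one.

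A *probe* is a finite family of pairs $(u_\mu,v_\mu)$ of parity-odd operators. Its *weight* is $G=\sum_\mu(u_\mu^\dagger u_\mu+v_\mu^\dagger v_\mu)$, and it is *$\theta$-balanced* if $\theta^{-1}\le G\le\theta$. For two probes with disjoint supports, define

$$\omega_{12}=u_1v_2-v_1u_2,\qquad \delta_{12}^2=\sum\|\omega_{12}\phi\|^2,$$

where the sum runs over the members of both families. For three disjoint probes, anticommutation gives

$$z_1\omega_{23}+z_2\omega_{31}+z_3\omega_{12}=0\qquad\text{for }z=u\text{ and for }z=v.$$

Apply this identity to $\phi$ and take the $\ell^2$ norm over all indices and both choices of $z$. If the probes are $\theta$-balanced, the result is

$$\delta_{13}\le\theta(\delta_{12}+\delta_{23}).\tag{14}$$

Balance improves under merging. Take $k$ disjoint $\theta$-balanced probes with weights $G_t$, and let $\bar G=k^{-1}\sum_tG_t$. The merged probe consists of all their members, multiplied from the left by $(k\bar G)^{-1/2}$. We claim that it is $\theta'$-balanced, with

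$$\theta'=1+(\theta^2-1)/k.\tag{15}$$

Indeed, $\bar G_t=\bar G-(G_t-\theta^{-1})/k$ commutes with probe $t$ and satisfies $\bar G_t\le\bar G\le\theta'\bar G_t$. All the weights commute with each other. The sum $\sum_\mu(u_\mu^\dagger\bar G^{-1}u_\mu+v_\mu^\dagger\bar G^{-1}v_\mu)$ over probe $t$ therefore lies between $\theta'^{-1}G_t\bar G^{-1}$ and $\theta'G_t\bar G^{-1}$. Averaging over $t$ proves (15). Moreover, $\delta^2$ for two disjoint merged probes lies within a factor $\theta^2$ of the average of $\delta^2$ over the $k^2$ pairs of constituents.

The level-0 probe at site $i$ consists of $(c_a,A_a^\dagger)$ for the ten modes on $i$ and its neighbors. It is supported in a $5\times5$ square, and $\omega_{12}=-J_{ab}$ for two disjoint such probes. Its weight is at most 20. For $a$ on site $i$, the number of atoms on the neighbors is at least $A_a^\dagger A_a$, so $G\ge A_aA_a^\dagger+A_a^\dagger A_a=1$. We may thus take $\theta_0=20$.

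Fix $k=64$. The level-$(s+1)$ probe at $i$ merges the level-$s$ probes at $i+5k^st\,e_x$, $0\le t<k$. Level $s$ is then supported in a $5k^s\times5$ rectangle. By (15), $\theta_{s+1}-1\le(\theta_s-1)/2$, so

$$\prod_s\theta_s<\infty.\tag{16}$$

Let $F_s(r)^2$ be the sum over $i$ of $\delta^2$ between the level-$s$ probes at $i$ and $i+r$. Whenever the probes involved are disjoint, we have:

- (a) $F_s(r+r')\le\theta_s[F_s(r)+F_s(r')]$, by (14).
- (b) $F_{s+1}(r)^2$ lies within a factor $\theta_s^2$ of the average of $F_s(r+5k^s(t'-t)e_x)^2$ over $t,t'$.

Vertical separations between $5$ and $L-5$ guarantee disjointness. Put $h_s=5(2k)^s$ and

$$\mathcal D_s=\{r:\ h_s\le r_y\le2h_s,\ |r_x|\le4h_s+5k^s\}.$$

We use only levels with $h_s\le L/10$. For $r\in\mathcal D_{s+1}$, each shifted vector in (b) is a sum of $2k$ vectors in $\mathcal D_s$. Hence

$$\max_{\mathcal D_{s+1}}F_{s+1}\le2k\,\theta_s^{2k+1}\max_{\mathcal D_s}F_s .$$

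By (5), $\max_{\mathcal D_0}F_0\lesssim\sqrt E$. With (16), this gives $\max_{\mathcal D_s}F_s\lesssim h_s\sqrt E$ uniformly in $s$.

At the last level, every $r$ with $L/5\le r_y\le4L/5$ and $|r_x|\le L/2$ is a sum of $\lfloor r_y/h_s\rfloor\le16k$ vectors in $\mathcal D_s$. So $F_s(r)\lesssim L\sqrt E$. Summing over $r_x$ and descending to level 0 by (b) and (16), we obtain

$$\sum_{r_x}F_0(r)^2\lesssim L^3E\qquad(L/5\le r_y\le4L/5).$$

Any $r$ on the torus can be written as $r'+r''$, with both vertical components in this range and $r_x'$ arbitrary. Apply (a) and average over $r'_x$. This gives $F_0(r)^2\lesssim L^2E$ whenever the level-0 probes at separation $r$ are disjoint. The finitely many remaining $r$ are covered by (5). Summing over $r$ proves (13). ∎

*Upper bound in Theorem 2.* Let $p=(2\pi/L,0)$, and let $\hat n_p=\sum_ie^{\mathrm ip\cdot i}\hat n_i$ be the corresponding density mode. The vector $\phi=\hat n_p\psi_n$ is orthogonal to $\psi_n$, because it has momentum $p$. Commuting $\hat n_p$ through $(d^\dagger)^n$ gives

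$$\|\phi\|^2=\sum_q(\varphi_q+\varphi_{q+p})^2\,Z_{n-1}^{(q,q+p)}/Z_n,$$

where superscripts mark deleted levels. By (6), $Z_{n-1}=Z_{n-1}^{(q)}+\lambda_qZ_{n-2}^{(q)}\lesssim Z_{n-1}^{(q)}$, and likewise for the second deletion. Also $Z_{n-1}\gtrsim Z_n$ and $\sum_q(\varphi_q+\varphi_{q+p})^2\ge2M$. Hence $\|\phi\|^2\gtrsim M$.

Now let $j_\ell$ be any number-conserving operators of bounded range that annihilate $\psi_n$, with $\sum_\ell\|j_\ell\|^2\lesssim M$. Then $\|j_\ell\phi\|=\|[j_\ell,\hat n_p]\psi_n\|\lesssim\|j_\ell\|/L$, so

$$\sum_\ell\|j_\ell\phi\|^2\lesssim L^{-2}\|\phi\|^2.\tag{17}$$

Taking the operators (1) completes the proof of Theorem 2. ∎

Equation (17) also limits every purely dissipative scheme built from such operators. Starting from $\phi$, the evolution without jumps stays orthogonal to $\psi_n$. By Jensen's inequality it survives with probability at least $e^{-Ct/L^2}$, so the preparation time is $\gtrsim L^2$. The same argument applies to (2) and (3), with $\hat n_i$ counting all atoms on a site, because $W$ vanishes while all ports are empty.
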